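\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,enumerate}
\usepackage{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem]{proposition}
\declaretheorem[sibling=theorem]{observation}
\declaretheorem[sibling=theorem,style=definition]{definition}

\newcommand{\vc}{\mathsf{vc}}
\newcommand{\pc}{\mathsf{pc}}
\newcommand{\sk}{\mathsf{sk}}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\IH}{\mathrm{IH}}
\newcommand{\eps}{\varepsilon}
\newcommand{\collapse}{\ensuremath{\mathrm{NP}\subseteq\mathrm{coNP/poly}}}
\newcommand{\nocollapse}{\ensuremath{\mathrm{NP}\not\subseteq\mathrm{coNP/poly}}}
\newcommand{\dcut}{\textsc{$d$-Cut}}
\newcommand{\enumall}{\textsc{Enum $d$-Cut}}
\newcommand{\enummin}{\textsc{Enum Min-$d$-Cut}}
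\newcommand{\enummax}{\textsc{Enum Max-$d$-Cut}}

\title{Smaller Enumeration Kernels and Matching Lower Bounds\\ for Cuts of Bounded Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $d$-cut of a graph is an edge cut in which every vertex is incident with at most $d$ edges. Komusiewicz and Majumdar gave enumeration kernels for listing all, all minimal, and all maximal $d$-cuts. For the vertex cover number $\vc$, their kernels have $\OO(d\,\vc^2)$, $\OO(d\,\vc^2)$, and $\OO(d^3\vc^{d+1})$ vertices. We give kernels with exponents $2$, $2$, and $\max\{2,d\}$, and these exponents bound the number of edges as well. We prove that, unless \collapse, none of the three problems has a kernel with $\OO(\vc^{2-\eps})$ vertices. This determines the optimal exponent except for maximal cuts with $d\ge3$. In that case we prove that the exponent $d$ is optimal under an additional, nonstandard incompressibility hypothesis. We also show that the optimal exponent drops to $2$ for every $d$ if kernel solutions may be discarded during lifting. For the clique partition number $\pc$, we improve the bijective kernels from $\OO(\pc^{d+2})$ to $\OO(\pc^{d+1})$ vertices, and this exponent is optimal unless \collapse.
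\end{abstract}

\section{Introduction}

An enumeration kernel replaces an instance by a small one from whose solutions all original solutions can be recovered. It consists of a \emph{kernelization algorithm}, which computes the small instance, and a \emph{solution-lifting algorithm}, which expands each of its solutions into a set of original solutions. The notion goes back to Creignou et al.~\cite{Creignou}. Golovach et al.~\cite{Golovach} made the kernel size a meaningful quantity by requiring that lifting take polynomial time (\emph{fully-polynomial enumeration kernels}) or have polynomial delay (\emph{polynomial-delay enumeration kernels}). In both variants every lifted set must be nonempty. Bougeret, Gomes, and Sau~\cite{BGS} recently introduced the more permissive \emph{PD kernels}, in which lifted sets may be empty.

Cuts of bounded degree have been the main test case for this theory. For a partition of $V(G)$ into nonempty sets $A$ and $B$, the set of edges between $A$ and $B$ is a \emph{$d$-cut} if it contains at most $d$ edges at each vertex. Deciding whether a $d$-cut exists is the NP-complete \dcut{} problem~\cite{GomesSau}, known for $d=1$ as \textsc{Matching Cut}. We regard $d$-cuts as edge sets, so that minimality and maximality refer to inclusion. Throughout, $d\ge1$ is fixed.

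\medskip\noindent
\fbox{\begin{minipage}{.96\textwidth}
\enumall{} / \enummin{} / \enummax\\
\textbf{Input:} A graph $G$.\\
\textbf{Objective:} List every $d$-cut / every minimal $d$-cut / every maximal $d$-cut of $G$ once.
\end{minipage}}
\medskip

For $d=1$, Golovach et al.~\cite{Golovach} obtained kernels with $\OO(\vc^2)$ vertices for the vertex cover number and with $\OO(\pc^3)$ vertices for the clique partition number. Komusiewicz and Majumdar~\cite{KM} treated all $d$. Their main results are kernels with $\OO(d\,\vc^2)$ vertices for \enumall{} and \enummin{} and with $\OO(d^3\vc^{d+1})$ vertices for \enummax. They also gave bijective kernels with $\OO(\pc^{d+2})$ vertices. To our knowledge these are the best previous bounds, and no superlinear lower bound was known for either parameter.

\subparagraph{Our Contributions and the Assumptions Behind Them.}
We ask for the optimal exponents in these bounds. Table~\ref{tab} summarizes the answers. The quadratic kernels of~\cite{KM} can have a cubic number of edges, and our first step is to make their total size quadratic.

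\begin{restatable}{theorem}{ThmMinAll}\label{thm:minall}
Parameterized by $\vc$, \enummin{} has a fully-polynomial enumeration kernel and \enumall{} has a polynomial-delay enumeration kernel, each with $\OO(d\,\vc^2)$ vertices and $\OO(d^2\vc^2)$ edges.
\end{restatable}

For maximal cuts we lower the exponent for every $d\ge2$. In the model of~\cite{BGS} we make it independent of $d$.

\begin{restatable}{theorem}{ThmMax}\label{thm:max}
\enummax{} has a polynomial-delay enumeration kernel with $\OO(d\,\vc^{\max\{2,d\}})$ vertices and $\OO(d^2\vc^{\max\{2,d\}})$ edges.
\end{restatable}

\begin{restatable}{theorem}{ThmPD}\label{thm:pd}
\enummax{} has a PD kernel with $\OO(d^3\vc^2)$ vertices and edges.
\end{restatable}

A quadratic lower bound on the number of bits would still leave room for a dense kernel with linearly many vertices. We exclude this by showing that the $d$-cuts of any $N$-vertex graph have an efficiently computable description of $\OO(N\log^2N)$ bits (Lemma~\ref{lem:sketch}). Our lower bounds therefore apply to the number of \emph{vertices}.

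\begin{restatable}{theorem}{ThmQuad}\label{thm:quad}
Let $d\ge1$ and $\eps>0$. Unless \collapse, none of \enumall, \enummin, and \enummax{} has a PD kernel with $\OO(\vc^{2-\eps})$ vertices.
\end{restatable}

Every kernel considered here is a PD kernel. Hence the exponent is optimal in Theorems~\ref{thm:minall} and~\ref{thm:pd}, and in Theorem~\ref{thm:max} for $d\le2$. For $d\ge3$, a matching lower bound cannot come from the decision problem, which has a kernel of quadratic size. It has to use the nonemptiness of the lifted sets. We obtain such a bound from the following hypothesis, where $a\ge1$ is a real number.

\begin{definition}[Incompressibility hypothesis $\IH(a)$]\label{def:ih}
For every $\gamma\in(0,1)$ there are Boolean circuits $V_n(x,w)$ with $|x|=n$ and size $\OO(n^{a+\gamma})$, each accepting at most $2^n$ pairs $(x,w)$, with the following property. No algorithm with running time $2^{\OO(n)}$ and at most $2^{n-n^\gamma}$ bits of advice prints the set $L_n=\{x : \exists w\; V_n(x,w)=1\}$ for infinitely many $n$.
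\end{definition}

Informally, some nonuniform NP problem with few witnesses cannot be solved in time $2^{\OO(n)}$ without storing a large part of its truth table. A candidate for $V_n$ tests whether a cryptographic hash of $(x,w)$ with $|w|+1$ output bits is zero, where $w$ is much longer than $x$. The hypothesis is close in spirit to keyless multi-collision resistance~\cite{BKP}. It becomes weaker as $a$ grows. Its strongest form $\IH(1)$ requires in particular that satisfiability of size-$s$ circuits cannot be decided in time $2^{s^{1-\delta}}$ for any $\delta>0$.

\begin{restatable}{theorem}{ThmMaxLB}\label{thm:maxlb}
Let $d\ge3$, $a\ge1$, and $\eps>0$. Assume \nocollapse{} and $\IH(a)$. Then \enummax{} has no polynomial-delay enumeration kernel with $\OO(\vc^{\,d-1+1/a-\eps})$ vertices. In particular, for $a=1$ it has none with $\OO(\vc^{\,d-\eps})$ vertices.
\end{restatable}

We stress that $\IH(a)$ is not a standard assumption and that we were unable to remove it. It is used only in Theorem~\ref{thm:maxlb}. For the clique partition number, the standard assumption suffices for every $d$.

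\begin{restatable}{theorem}{ThmPC}\label{thm:pc}
\enumall, \enummin, and \enummax{} have bijective enumeration kernels with $\OO(\pc^{d+1})$ vertices. Unless \collapse, none of them has a PD kernel with $\OO(\pc^{d+1-\eps})$ vertices for any $\eps>0$.
\end{restatable}

Finally, Komusiewicz and Majumdar~\cite{KM} asked about the feedback vertex set number. Proposition~\ref{prop:fvs} shows that this parameter admits no kernels of polynomial size unless \collapse.

\begin{table}[t]
\centering
\caption{Exponent of the parameter in the number of kernel vertices. Lower bounds hold up to an arbitrary $\eps>0$ and assume \nocollapse. The entry marked $(\star)$ also assumes $\IH(1)$.}\label{tab}
\medskip
\begin{tabular}{|l|l||c|c|c|}
\hline
Parameter & Problem & Previous~\cite{KM} & Upper bound & Lower bound\\
\hline
$\vc$ & all cuts, minimal cuts & $2$ & $2$ & $2$\\
$\vc$ & maximal cuts, $d\le2$ & $d+1$ & $2$ & $2$\\
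$\vc$ & maximal cuts, $d\ge3$ & $d+1$ & $d$ & $2$; \ $d$ $(\star)$\\
$\vc$ & maximal cuts, PD kernel & $d+1$ & $2$ & $2$\\
$\pc$ & all three problems & $d+2$ & $d+1$ & $d+1$\\
\hline
\end{tabular}
\end{table}

\subparagraph{Further Related Work.}
Decision kernels for \textsc{Matching Cut} and \dcut{} appear in~\cite{KKL,GomesSau}. Enumeration kernels are also known for matching multicuts~\cite{Multicut} and for vertex covers and feedback vertex sets~\cite{BGSS}. Both~\cite{KM} and~\cite{BGS} ask for lower bound methods that do not pass through the decision problem. Theorem~\ref{thm:maxlb} gives a conditional bound of this kind, and together with Theorem~\ref{thm:pd} it separates the kernel sizes in the two models.

Our kernels build on the monochromatic sets of~\cite{KKL,GomesSau} and on the lifting of representative twins in~\cite{Golovach,KM}. Lemma~\ref{lem:sketch} adapts an entropy argument for random walks; see Benjamini et al.~\cite{BDKY}. Arranging instances in a table, as in Theorem~\ref{thm:quad}, follows Dell and Marx~\cite{DellMarx}. Lemma~\ref{lem:exclude} is a nondeterministic form of results on membership comparable sets~\cite{ABG,Ogihara}, proved by a minimax argument in the style of Drucker~\cite{Drucker}. The kernel of Theorem~\ref{thm:pc} uses the polynomial sparsification method of Jansen and Pieterse~\cite{JP}.

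\section{Preliminaries}

\subsection{Sets, Graphs, and Colorings}

We write $[r]=\{1,\dots,r\}$. Graphs are finite, simple, and undirected. For an edge set $C$, let $\deg_C(x)$ be the number of edges of $C$ at $x$. For a coloring $c\colon V(G)\to\{0,1\}$, an edge is \emph{cut} if its ends have different colors, and $\delta_G(c)$ is the set of cut edges. The coloring is \emph{valid} if every vertex has at most $d$ cut edges. Put
\[
\CC(G)=\{\delta_G(c) : c\text{ is valid}\}.
\]
The $d$-cuts of $G$ are the nonempty members of $\CC(G)$, together with $\emptyset$ if $G$ is disconnected.

\subsection{Basic Properties and Sparsification of $d$-Cuts}

A vertex set is \emph{monochromatic} if every valid coloring is constant on it. We use the following elementary facts~\cite{GomesSau,KM} without further reference.
\begin{itemize}
\item A clique with at least $2d+1$ vertices is monochromatic.
\item Two vertices with at least $2d+1$ common neighbors form a monochromatic set.
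\item The union of two intersecting monochromatic sets is monochromatic.
\item In a valid coloring, a vertex with $d+1$ neighbors of one color has that color.
\end{itemize}

\begin{lemma}\label{lem:sketch}
There is a polynomial-time algorithm that maps a graph $H$ with vertex set $[N]$ to a string $\sk(H)$ of $\OO(N\log^2N)$ bits, its \emph{sketch}, such that graphs with the same sketch have the same $d$-cuts.
\end{lemma}

\begin{proof}
Assume $N\ge2$, and let $T=\lceil2\ln N\rceil$ and $D=4dT$. We maintain a partition of $[N]$ into monochromatic sets, starting with singletons. An edge is \emph{crossing} if its ends lie in different parts.

Suppose that there are more than $DN$ crossing edges. In the graph that they form, repeatedly delete vertices of degree at most $D$. A nonempty graph $J$ of minimum degree greater than $D$ remains. Let $p_u^t$ be the distribution of the simple random walk in $J$ after $t$ steps from $u$. We claim that there are an edge $uv$ of $J$ and an integer $0\le t<T$ with
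\begin{equation}\label{eq:tv}
\|p_v^t-p_u^{t+1}\|_{\mathrm{TV}}\le 1/2 .
\end{equation}
Choose an ordered pair $(u,v)$ of adjacent vertices of $J$ uniformly at random. Then $u$ and $v$ have the same distribution, and given $u$, the vertex $v$ is a uniform neighbor of $u$. Let $h_t$ be the expected entropy of $p_u^t$, with natural logarithms. Since $p_u^{t+1}$ is the average of $p_v^t$ over the neighbors $v$ of $u$, the Kullback--Leibler divergence satisfies
\[
\mathbb E\,\mathrm{KL}(p_v^t\,\|\,p_u^{t+1})=h_{t+1}-h_t .
\]
These $T$ differences sum to $h_T\le\ln N\le T/2$. So some divergence is at most $1/2$, and Pinsker's inequality $\|p-p'\|_{\mathrm{TV}}\le\sqrt{\mathrm{KL}(p\|p')/2}$ gives~\eqref{eq:tv}.

Any $u,v$ satisfying~\eqref{eq:tv} form a monochromatic set. Indeed, under a valid coloring of $H$, each step of the walk changes the color with probability less than $d/D=1/(4T)$. A walk of at most $T$ steps thus ends in its initial color with probability greater than $3/4$. If $u$ and $v$ had different colors, the distance in~\eqref{eq:tv} would exceed $1/2$.

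All probabilities are rationals of polynomial bit length, so we can find such an edge in polynomial time. We merge the parts containing its ends. After fewer than $N$ merges, at most $DN$ crossing edges remain. The sketch records $N$, the partition, the crossing edges, and whether $H$ is connected. A coloring is valid exactly if it is constant on the parts and cuts at most $d$ crossing edges at each vertex. It then cuts no other edges. Hence the sketch determines the $d$-cuts.
\end{proof}

\subsection{Enumeration Kernels and Compression}

We write $\Sol(x)$ for the set of solutions of an instance $x$.

\begin{definition}[\cite{Golovach,BGS}]
A \emph{PD kernel} consists of two algorithms.
\begin{enumerate}[(i)]
\item The \emph{kernelization algorithm} maps $x$ in polynomial time to an instance $y$ of the same problem, with size and parameter bounded by a computable function of the parameter of $x$, such that $\Sol(y)=\emptyset$ exactly if $\Sol(x)=\emptyset$.
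\item The \emph{solution-lifting algorithm} receives $x$, $y$, and $s\in\Sol(y)$, and lists a set $S_s\subseteq\Sol(x)$ without repetition and with polynomial delay. The sets $S_s$ are pairwise disjoint and their union is $\Sol(x)$.
\end{enumerate}
It is a \emph{polynomial-delay enumeration kernel} if every $S_s$ is nonempty. Such a kernel is \emph{fully-polynomial} if each $S_s$ is listed in polynomial total time, and \emph{bijective} if each $S_s$ is a singleton.
\end{definition}

For $\vc$, the kernelization algorithm receives only the graph. Our results also hold if a vertex cover is supplied and its size is the parameter. For $\pc$, a partition into cliques is supplied, and $\pc$ denotes the number of its cliques.

A \emph{compression} of a decision problem is a polynomial-time many-one reduction to an arbitrary language. By Lemma~\ref{lem:sketch}, a PD kernel with $N$ vertices for any of our three problems yields a compression of \dcut{} to $\OO(N\log^2N)$ bits. We combine this with two known results. In \textsc{$r$-Hitting Set} we are given an $r$-uniform hypergraph on $[n]$ and an integer $b$, and we ask whether some set of at most $b$ vertices meets every hyperedge.

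\begin{proposition}[\cite{DvM}]\label{prop:hs}
Let $r\ge2$ and $\eps>0$. Unless \collapse, \textsc{$r$-Hitting Set} has no compression to $\OO(n^{r-\eps})$ bits.
\end{proposition}

\begin{proposition}[\cite{DvM,BJK}]\label{prop:comp}
Let $L$ be NP-hard. Suppose that a polynomial-time algorithm maps any $t^2$ strings of length $\ell$ to an instance of a parameterized problem with parameter at most $t^{1+o(1)}\ell^{\OO(1)}$, which is a yes-instance exactly if one of the strings is in $L$. Unless \collapse, this problem has no compression to $\OO(k^{2-\eps})$ bits for any $\eps>0$, where $k$ is the parameter.
\end{proposition}

\subsection{Circuit Gadgets and Nonexistence of Polynomial Kernels}\label{sec:gadget}

All our lower bounds simulate circuits by $d$-cuts. A \emph{node} is a clique that initially consists of $2d+1$ \emph{base vertices}. A \emph{fresh} vertex of a node is a new vertex added to this clique. Nodes are monochromatic, so we may speak of the color of a node. Each construction has a \emph{ground node} $Z$. Since swapping the colors does not change a cut, we always give $Z$ color $0$.

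For nodes $B,C\ne A$, the \emph{constraint} $\langle A;B,C\rangle$ joins one fresh vertex of $A$ to $d$ fresh vertices of $B$ and to one further fresh vertex of $C$. The last $d+1$ vertices have at most one cut edge each. The first has more than $d$ cut edges exactly if both $B$ and $C$ differ in color from $A$. So the constraint says that $A$ agrees with $B$ or with $C$.

Let $\Phi$ be a circuit of binary AND gates and NOT gates that contains the negation of each input. Its size is the number of inputs and gates. The \emph{gadget} $\Gamma(\Phi)$ has a node $W$, a node for every input and gate, and the following constraints:
\begin{itemize}
\item $\langle g;Z,W\rangle$ for every input or gate $g$;
\item $\langle Z;f,g\rangle$ and $\langle W;f,g\rangle$ for every gate $g=\neg f$;
\item $\langle g;e,Z\rangle$, $\langle g;f,Z\rangle$, and $\langle g;e,f\rangle$ for every gate $g=e\wedge f$;
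\item $\langle W;g,g\rangle$ for the output gate $g$.
\end{itemize}
Together with $Z$, this is a connected graph whose number of vertices is linear in the size of $\Phi$.

\begin{lemma}\label{lem:gadget}
The constraints are satisfied by exactly the following colorings of the nodes: the all-zero coloring (the gadget is \emph{off}), and for each input $y$ accepted by $\Phi$, the coloring that gives $W$ color $1$ and every input and gate its value under $y$ (the gadget is \emph{on}, in \emph{state} $y$). The sets of constraint edges cut in different states are nonempty and pairwise incomparable.
\end{lemma}

\begin{proof}
If $W$ has color $0$, the first group of constraints forces the all-zero coloring, which satisfies everything. Suppose that $W$ has color $1$. Then the first group is always satisfied. The second says that $f$ and $g$ are neither both $1$ nor both $0$. The third says $g\le e$, $g\le f$, and $e\wedge f\le g$. The fourth says that the output is $1$.

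In every state the edges between the output gate and $Z$ are cut. For states $y\ne y'$, some input or negated input is true under $y$ and false under $y'$. Its edges to $Z$ are cut in state $y$ but not in state $y'$.
\end{proof}

A \emph{port} is a fresh vertex of $Z$. To let a gadget \emph{block} a port under some condition on its state, we add a gate $g$ computing this condition and join the port to $d$ fresh vertices of $g$. A blocked port thus has $d$ cut edges and tolerates no further one. A gadget that is off blocks nothing.

As a first application we show that $\vc$ cannot be replaced by the feedback vertex set number.

\begin{proposition}\label{prop:fvs}
Unless \collapse, \dcut{} parameterized by the feedback vertex set number has no compression of polynomial size. Hence none of the three enumeration problems has a PD kernel of polynomial size for this parameter.
\end{proposition}

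\begin{proof}
Take an instance of \textsc{$r$-Hitting Set}. Let $\Phi$ be a circuit of size $\OO(n\log n)$ that accepts $y\in\{0,1\}^n$ exactly if $y$ has at most $b$ ones, and build $\Gamma(\Phi)$. For a node $A$, an \emph{$A$-leaf} is a new vertex outside all nodes that is adjacent to $d+1$ base vertices of $A$. It always has the color of $A$.

For each hyperedge $\{i_1,\dots,i_r\}$ add a path $s,p_1,p'_1,\dots,p_r,p'_r,s'$, where $s$ is a $Z$-leaf and $s'$ is a $W$-leaf. Join $p_j$ to $d$ new $Z$-leaves, $d-1$ new $W$-leaves, and one new $(\neg y_{i_j})$-leaf. Join $p'_j$ to $d$ new $W$-leaves. Every leaf has at most one cut edge. The graph is connected, and deleting the $\OO(n\log n)$ vertices of the nodes leaves a forest.

If the gadget is off, the first vertex of color $1$ on a path would have at least $d+1$ cut edges. So the only valid coloring is constant. Now let the gadget be in state $y$. Each path contains a vertex of color $0$ followed by one of color $1$. A vertex $p_j$ of color $1$ or $p'_j$ of color $0$ already has $d$ cut edges off the path. So in a valid coloring this change occurs from some $p_j$ to $p_j'$. Then $p_j$ has $d$ cut edges to $p_j'$ and its $W$-leaves, which forces $y_{i_j}=1$. Conversely, if $y$ hits the hyperedge, take the last $j$ with $y_{i_j}=1$, and color the path $0$ up to $p_j$ and $1$ afterwards. Every path vertex then has at most $d$ cut edges.

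Thus the graph has a $d$-cut exactly for yes-instances. A polynomial compression would compress \textsc{$r$-Hitting Set} to $\OO(n^c)$ bits with $c$ independent of $r$. For $r>c$ this contradicts Proposition~\ref{prop:hs}.
\end{proof}

\section{Parameterization by the Vertex Cover Number}

If $G$ has no edges, keeping $\min\{2,|V(G)|\}$ vertices gives a bijective kernel. So assume that $G$ has an edge. From a maximal matching we obtain a vertex cover $S$ of size $k\le2\vc$. Let $I=V(G)\setminus S$, and fix a linear order on $I$.

\subparagraph{The Core.}
Link two vertices of $S$ if they have at least $2d+1$ common neighbors. The connected components of this auxiliary graph are the \emph{classes}. They are monochromatic in $G$. A vertex of $I$ is \emph{mixed} if it has neighbors in two classes. It is \emph{free} if it is not mixed and its degree is between $1$ and $d$. Let $M$ and $\Lambda$ be the sets of mixed and free vertices.

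The \emph{core} $K$ arises from $G[S\cup M]$ by adding, for each class, a clique of $2d$ new vertices that is completely joined to the class. We call this clique the \emph{anchor} of the class. For $\Lambda'\subseteq\Lambda$, let $K+\Lambda'$ be $K$ together with the vertices of $\Lambda'$ and their edges in $G$.

\begin{observation}\label{obs:core}
The core has $\OO(dk^2)$ vertices and $\OO(dk^2+d^2k)$ edges. If $G$ is connected, then so is every $K+\Lambda'$.
\end{observation}

\begin{proof}
The neighborhood of a mixed vertex of degree $r$ contains at least $r-1\ge r/2$ pairs from different classes. Each such pair has at most $2d$ common neighbors. So there are at most $2d\binom k2\le dk^2$ mixed vertices, with at most $2dk^2$ edges in total. The anchors add at most $2dk$ vertices and $\OO(d^2k)$ edges. For connectivity, a path of $G$ between vertices of $S$ can be rerouted through an anchor whenever it visits a vertex of $I\setminus M$. Every other vertex of $K+\Lambda'$ has a neighbor in $S$.
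\end{proof}

A pair $(C,P)$ with $C\in\CC(K)$ and $P\subseteq\Lambda$ is \emph{feasible} if
\[
\deg_C(x)+|N_G(x)\cap P|\le d\qquad\text{for all }x\in S.
\]
Let $F(C,P)$ consist of $C$ and all edges incident with $P$.

\begin{lemma}\label{lem:pairs}
The map $(C,P)\mapsto F(C,P)$ is a bijection from the feasible pairs to $\CC(G)$, and from the feasible pairs with $P\subseteq\Lambda'$ to $\CC(K+\Lambda')$. Moreover, $F(C,P)\subseteq F(C',P')$ exactly if $C\subseteq C'$ and $P\subseteq P'$.
\end{lemma}

\begin{proof}
An anchor and any vertex of its class form a clique of size $2d+1$. So a class together with its anchor is monochromatic in $K+\Lambda'$, and no edge at an anchor is ever cut. It follows that $\CC(K)$ consists of the cuts of those valid colorings of $G[S\cup M]$ that are constant on the classes. Every valid coloring of $G$ or of $K+\Lambda'$ restricts to such a coloring.

Consider the ways to extend such a coloring, with cut $C$. The vertices of $I\setminus M$ are pairwise nonadjacent, and each sees at most one color. A vertex of degree greater than $d$ must take that color and then has no cut edge. A free vertex may take either color. It has none or all of its edges cut, and its own degree bound holds in both cases. Let $P$ be the set of free vertices whose edges are cut. The resulting cut is $F(C,P)$, and the only remaining conditions are the degree bounds on $S$, which define feasibility.

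Finally, the edge sets at distinct free vertices are nonempty, disjoint from each other, and disjoint from $E(K)$. This gives injectivity and the last statement.
\end{proof}

\subsection{Enumerating Minimal $d$-Cuts and All $d$-Cuts}

\ThmMinAll*

\begin{proof}
We begin with \enummin. If $G$ is disconnected, its only minimal $d$-cut is $\emptyset$, and we output two isolated vertices. Otherwise we output the connected graph $K+\Lambda'$, where $\Lambda'$ consists of one free vertex $u_0$ if there is one and is empty otherwise. All pairs $(C,\emptyset)$ and $(\emptyset,\{u\})$ are feasible. By Lemma~\ref{lem:pairs}, the minimal $d$-cuts of $G$ are therefore the minimal nonempty members of $\CC(K)$ and the sets $F(\emptyset,\{u\})$ with $u\in\Lambda$. The same holds for the kernel with $\Lambda'$ in place of $\Lambda$. We lift $F(\emptyset,\{u_0\})$ to all sets $F(\emptyset,\{u\})$ and every other solution to itself. This takes polynomial time.

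For \enumall{} we output $K$, adding an isolated vertex if $G$ is disconnected or $\Lambda\ne\emptyset$. By Observation~\ref{obs:core}, $\emptyset$ is a $d$-cut of the kernel exactly if $G$ has a $d$-cut of the form $F(\emptyset,P)$. We lift a $d$-cut $C$ of the kernel to all $F(C,P)$ with $(C,P)$ feasible, omitting $F(\emptyset,\emptyset)$ if $G$ is connected. By Lemma~\ref{lem:pairs}, the lifted sets are nonempty and partition the $d$-cuts of $G$.

For fixed $C$, the feasible sets $P$ are closed under taking subsets and can be recognized in polynomial time. Start at $P=\emptyset$, output the current set, and recurse on every feasible $P\cup\{u\}$ in which $u$ comes after all vertices of $P$. Each set is visited once and the recursion depth is at most $|\Lambda|$, so the delay is polynomial. Both size bounds follow from Observation~\ref{obs:core}.
\end{proof}

\subsection{Enumerating Maximal $d$-Cuts}

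Let $T$ range over the neighborhoods of free vertices, and put $\Lambda_T=\{u\in\Lambda : N_G(u)=T\}$. The \emph{profile} of $P\subseteq\Lambda$ is the vector $(|P\cap\Lambda_T|)_T$. Since each $T$ is nonempty, all entries are at most $d$ when $(C,P)$ is feasible. Let $\Lambda'_T$ consist of the first $\min\{d,|\Lambda_T|\}$ vertices of $\Lambda_T$, and let $\Lambda'=\bigcup_T\Lambda'_T$.

\begin{lemma}\label{lem:maximal}
Let $(C,P)$ be feasible. Then $F(C,P)$ is maximal in $\CC(G)$ exactly if
\begin{enumerate}[(a)]
\item no pair $(C',P)$ with $C'\supsetneq C$ is feasible, and
\item no pair $(C,P\cup\{u\})$ with $u\in\Lambda\setminus P$ is feasible.
\end{enumerate}
Feasibility and both conditions depend only on $C$ and the profile of $P$. If $P\subseteq\Lambda'$, then $F(C,P)$ is maximal in $\CC(G)$ exactly if it is maximal in $\CC(K+\Lambda')$.
\end{lemma}

\begin{proof}
If $(C',P')$ is feasible with $C\subseteq C'$ and $P\subseteq P'$, then so are $(C',P)$ and every $(C,P\cup\{u\})$ with $u\in P'$. With Lemma~\ref{lem:pairs} this proves the characterization. The dependence on the profile is immediate. The same characterization holds for $K+\Lambda'$ with $u$ restricted to $\Lambda'$. If $(C,P\cup\{u\})$ is feasible for some $u\in\Lambda_T\setminus P$, then $|P\cap\Lambda_T|<\min\{d,|\Lambda_T|\}$. So $u$ can be replaced by a vertex of $\Lambda'_T\setminus P$, and the two versions of (b) agree.
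\end{proof}

\ThmMax*

\begin{proof}
The kernel $H$ is $K+\Lambda'$, with an extra isolated vertex if $G$ is disconnected. We have
\[
|\Lambda'|\le d\sum_{i=1}^d\binom ki\le d\sum_{i=1}^d\frac{(2\vc)^i}{i!}\le e^2d\,\vc^d,
\]
and free vertices have degree at most $d$. With Observation~\ref{obs:core} this gives the size bounds. Also, $H$ is connected exactly if $G$ is, so $\emptyset$ is a $d$-cut of both graphs or of neither.

Let $F(C,P')$ be a maximal $d$-cut of $H$. For each $T$ define a list $\mathcal P_T$ as follows. It contains $P'\cap\Lambda_T$. If this set is an initial segment of $\Lambda_T$, the list also contains all subsets of $\Lambda_T$ of the same size that are not contained in $\Lambda'_T$. The lifting algorithm outputs $F(C,\bigcup_TP_T)$ for every choice of $P_T\in\mathcal P_T$. There are at most $|V(G)|$ lists, each nonempty and of length at most $|V(G)|^d$. So their product can be traversed with polynomial delay.

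Every set $\bigcup_TP_T$ has the profile of $P'$, so all outputs are maximal $d$-cuts of $G$ by Lemma~\ref{lem:maximal}. Conversely, let $F(C,P)$ be a maximal $d$-cut of $G$. Obtain $P'$ by replacing each $P\cap\Lambda_T$ that is not contained in $\Lambda'_T$ with the initial segment of $\Lambda_T$ of the same size. Then $F(C,P')$ is a maximal $d$-cut of $H$ by Lemma~\ref{lem:maximal}. By the definition of the lists, it is the unique one that is lifted to $F(C,P)$.
\end{proof}

If solutions may be discarded, the kernel need not store the free vertices. It can offer all profiles and leave it to the lifting algorithm to reject those that do not occur.

\ThmPD*

\begin{proof}
If $\Lambda=\emptyset$, the preceding kernel is small enough. So assume $\Lambda\ne\emptyset$, in which case $G$ has a nonempty $d$-cut.

A \emph{toggle} at $x\in S$ consists of a new vertex $g$ and two new cliques $Q^0,Q^1$ of size $2d+1$. The vertex $g$ is joined to the entire anchor of the class of $x$ and to $d$ vertices of each clique. Since $2d\ge d+1$, it has the color of $x$, and at most one of the two cliques has the other color. The toggle has \emph{value} $i$ if $Q^i$ has the other color, and is \emph{idle} if neither does. In a \emph{load toggle}, $x$ is also joined to one vertex of $Q^1\setminus N(g)$.

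Let $H$ be $K$ with $d$ load toggles at every $x\in S$ and a $dk\times k$ array of ordinary toggles at one arbitrary vertex of $S$. This graph has $\OO(d^3k^2)$ vertices and edges, and it has a nonempty $d$-cut. Let $\mu(x)$ be the number of load toggles at $x$ with value $1$. A member of $\CC(H)$ is given by some $C\in\CC(K)$ and a setting of the toggles with $\deg_C(x)+\mu(x)\le d$ for all $x\in S$. An idle toggle can always be given value $0$, and the two values cut incomparable edge sets. So such a member is maximal exactly if no toggle is idle and no $C'\supsetneq C$ in $\CC(K)$ satisfies the same inequalities.

Let $P\subseteq\Lambda$ satisfy $|N_G(x)\cap P|\le d$ for all $x\in S$. Then $|P|\le dk$. The \emph{code} of $P$ is the following setting. The rows of the array are the characteristic vectors of the sets $N_G(u)$ with $u\in P$, in lexicographic order and followed by zero rows. At each $x$, the first $|N_G(x)\cap P|$ load toggles have value $1$ and the others have value $0$. Two sets have the same code exactly if they have the same profile.

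Given a maximal $d$-cut of $H$ with core part $C$, the lifting algorithm tests whether its setting is the code of some $P$. If so, $(C,P)$ is feasible and satisfies condition (a) of Lemma~\ref{lem:maximal}, and the algorithm tests (b). Both tests take polynomial time. If either fails, it outputs nothing. Otherwise it outputs $F(C,\widehat P)$ for all $\widehat P$ with the profile of $P$, by traversing a product of lists as before. By Lemma~\ref{lem:maximal}, all outputs are maximal $d$-cuts of $G$. Each maximal $d$-cut $F(C,P)$ of $G$ arises exactly once, from $C$ and the code of $P$.
\end{proof}

\subsection{A Quadratic Lower Bound}

\ThmQuad*

\begin{proof}
By Lemma~\ref{lem:sketch}, such a kernel yields a compression of \dcut{} to $\OO(\vc^{2-\eps'})$ bits for some $\eps'>0$. So it suffices to give a composition as in Proposition~\ref{prop:comp}. Let $L$ be NP-complete, and let $x^{i,j}\in\{0,1\}^\ell$ for $i,j\in[t]$ be the given strings.

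Build the gadget of a circuit with input $(i,j,x,w)$ that accepts exactly if $i,j\in[t]$ and $w$ is a witness for $x\in L$, where $|x|=\ell$. Extend it as follows.
\begin{itemize}
\item For each $i'\in[t]$, add a gate testing $i=i'$. Join a fresh vertex $v_{i'}$ of this gate to $d$ fresh vertices of $Z$.
\item For each $(j',\rho,\beta)\in[t]\times[\ell]\times\{0,1\}$, add a group of $d$ ports, which are blocked when $j=j'$ and $x_\rho=\beta$.
\item Whenever $x^{i',j'}_\rho\ne\beta$, add a \emph{table vertex} adjacent to $v_{i'}$ and to the $d$ ports of group $(j',\rho,\beta)$.
\end{itemize}
The graph is connected. The table vertices are independent, and there are $t^{1+o(1)}\ell^{\OO(1)}$ other vertices.

If the gadget is off, every table vertex has $d+1$ neighbors of color $0$, so a valid coloring is constant. Suppose that the gadget is in state $(i,j,x,w)$. For the same reason, the table vertices at $v_{i'}$ with $i'\ne i$ must have color $0$. The vertex $v_i$ has color $1$ and $d$ cut edges to $Z$, so its table vertices must have color $1$. Each of them then has exactly $d$ cut edges, and each port is adjacent to at most one of them. This forced coloring is valid exactly if none of them is adjacent to a blocked port. That is the case exactly if $x=x^{i,j}$. Hence the graph has a $d$-cut exactly if some $x^{i,j}$ is in $L$.
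\end{proof}

\subsection{A Lower Bound for Maximal $d$-Cuts}

We now prove Theorem~\ref{thm:maxlb}. Since lifted sets are nonempty, a kernel never has more solutions than its input. We show that a kernelization with too few vertices must confuse an input that has few solutions with one that has many. For the second input, a few kernel solutions then generate many maximal cuts, and each of these reveals that two strings lie outside $L_n$. This compresses $L_n$.

Suppose that there is a polynomial-delay enumeration kernel with $\OO(\vc^{\eta-\eps})$ vertices, where $\eta=d-1+1/a\le d$. We may assume $\eps<1$. Put $\gamma=\eps/(3d)$, and take $V_n$ and $L_n$ from $\IH(a)$. Throughout, $n$ is sufficiently large.

\subsubsection{The Construction}

Let $m=\lceil8n^\gamma\rceil$ and $\ell=\lfloor n^{\gamma/2}\rfloor$. Let $b_1$ be the largest power of two not exceeding $n^{1-2\gamma}$, and let $b_2=\dots=b_d$ be the largest power of two not exceeding $n^{a-2\gamma}$. We identify $[b_1]\times\dots\times[b_d]$ with $\{0,1\}^h$, so that
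\[
2^h=\Theta(n^{a\eta-2d\gamma}).
\]
For an element $q$, we write $q_1,\dots,q_d$ for its coordinates and $q[1],\dots,q[h]$ for its bits. Let $Q$ be the set of elements with exactly $\lfloor h/2\rfloor$ one-bits. Then $|Q|\ge2^h/(h+1)$.

Let $\varphi=(\varphi_1,\dots,\varphi_h)$ be a tuple of \textsc{Sat} instances of length $\ell$, where malformed strings count as unsatisfiable. Let $\chi(\varphi)\in\{0,1\}^h$ indicate which of them are satisfiable. For $X\subseteq Q$, the graph $G(\varphi,X)$ consists of the ground node and the following parts.
\begin{description}
\item[Ports.] Let $\Pi=\{1,2\}\times[m]$. There are ports $p(t,j,\pi,\beta)$ for $t\in[d]$, $j\in[b_t]$, $\pi\in\Pi$, and $\beta\in\{0,1\}$. They are distinct, except that $p(1,j,\pi,0)=p(1,j,\pi,1)$. We call the ports with $t=1$ \emph{selectors}. There are further ports $r(i,\rho,\beta)$ for $i\in\{1,2\}$, $\rho\in[n-m]$, and $\beta\in\{0,1\}$.
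\item[Table vertices.] For each $q\in X$, $\pi\in\Pi$, and $\beta\in\{0,1\}$, there are $d$ vertices of \emph{type} $(q,\pi,\beta)$. Their neighborhood is $\{p(t,q_t,\pi,\beta) : t\in[d]\}$.
\item[Gadget $\Gamma_1$.] Its input is $(q,w_1,\dots,w_h,z^1,z^2)$ with $q\in\{0,1\}^h$, $|w_\nu|=\ell$, and $|z^i|=n-m$. It accepts if $w_\nu$ satisfies $\varphi_\nu$ whenever $q[\nu]=1$. It blocks all ports $p(t,j,\pi,\beta)$ with $j\ne q_t$ and all ports $r(i,\rho,z^i_\rho)$.
\item[Gadget $\Gamma_2$.] Its input is $(i,j,z,u,w)$ with $i\in\{1,2\}$, $j\in[b_2]$, $|z|=n-m$, and $|u|=m$. It accepts if $V_n(zu,w)=1$. It blocks $r(i,\rho,1-z_\rho)$ for all $\rho\in[n-m]$ and $p(2,j,(i,\rho),1-u_\rho)$ for all $\rho\in[m]$.
\end{description}
The graph is connected and can be built from $V_n$, $\varphi$, and $X$ in time polynomial in $n$. There are $\OO(n^a)$ ports, and each blocking condition needs $\OO(\log n)$ gates. The table vertices are independent, so $\vc=\OO(n^{a+\gamma})$.

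A valid coloring is specified by saying for each gadget whether it is off or in which state it is, and by the set $P$ of table vertices of color $1$. The only condition is that every port has at most $d$ cut edges. By Lemma~\ref{lem:gadget}, a cut can be enlarged only by enlarging $P$ or switching on gadgets that are off.

\begin{lemma}\label{lem:count}
Let $G=G(\varphi,X)$ and $q^*=\chi(\varphi)$.
\begin{enumerate}[(i)]
\item $G$ has at most $2^{\OO(n)}$ $d$-cuts.
\item If $q^*\in Q\setminus X$, then $G$ has at most $2^{2n-m+o(m)}$ $d$-cuts.
\item If $q^*\in X$, then $G$ has pairwise distinct $d$-cuts $F_{x^1,x^2}$ for $x^1,x^2\in\{0,1\}^n$ such that $F_{x^1,x^2}$ is maximal exactly if $x^1,x^2\notin L_n$. These cuts can be computed in polynomial time from $x^1,x^2$ and a fixed string of polynomial length.
\end{enumerate}
\end{lemma}

\begin{proof}
Every table vertex is adjacent to one of the $2mb_1$ selectors. So $|P|\le2dmb_1=\OO(n^{1-\gamma})$, and there are $2^{o(n)}$ possible sets $P$. The gadget $\Gamma_2$ has at most $2b_2\cdot2^n=2^{n+o(m)}$ states. There are at most $2^{h(\ell+1)}=2^{o(m)}$ choices for $(q,w_1,\dots,w_h)$, so $\Gamma_1$ has at most $2^{2(n-m)+o(m)}$ states. This proves (i).

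For (ii), there are at most $2^{n+o(n)}$ cuts in which $\Gamma_1$ is off. Suppose that $\Gamma_1$ is on. Its input $q$ is bitwise at most $q^*$. All elements of $Q$ have the same number of one-bits, so $q\in X$ would imply $q=q^*$. Hence $q\notin X$. Every table vertex is therefore adjacent to a port blocked by $\Gamma_1$, and $P=\emptyset$. With $\Gamma_2$ off, this leaves at most $2^{2n-2m+o(m)}$ cuts. If $\Gamma_2$ is in state $(i,j,z,u,w)$, the ports $r(i,\cdot,\cdot)$ force $z^i=z$. So at most $2^{n-m+o(m)}$ states of $\Gamma_1$ are compatible with it, giving at most $2^{2n-m+o(m)}$ cuts.

For (iii), fix $w_1,\dots,w_h$ such that $w_\nu$ satisfies $\varphi_\nu$ whenever $q^*[\nu]=1$. Write $x^i=z^iu^i$ with $|u^i|=m$. Define $F_{x^1,x^2}$ by putting $\Gamma_1$ in state $(q^*,w_1,\dots,w_h,z^1,z^2)$, leaving $\Gamma_2$ off, and letting $P$ consist of all $d$ vertices of type $(q^*,(i,\rho),u^i_\rho)$ for each $(i,\rho)\in\Pi$. These types have disjoint neighborhoods that contain no blocked port, so the coloring is valid. Different pairs $(x^1,x^2)$ give different cuts.

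No table vertex can be added to $P$. Those belonging to $q^*$ are adjacent to a selector that already has $d$ cut edges, and all others are adjacent to a blocked port. It remains to see when $\Gamma_2$ can be switched on in a state $(i,j,z,u,w)$. The ports $r(i,\cdot,\cdot)$ allow this exactly if $z=z^i$. The ports $p(2,j,\cdot,\cdot)$ allow it exactly if $j=q_2^*$ and $u=u^i$. Such a state exists exactly if $x^1\in L_n$ or $x^2\in L_n$.
\end{proof}

\subsubsection{Two Inputs That the Kernelization Confuses}

Let $H(\varphi,X)$ be the kernel of $G(\varphi,X)$. Call $n$ \emph{good} if there are $\varphi$ and $X,X'\subseteq Q$ with
\[
\chi(\varphi)\in X\setminus X'\qquad\text{and}\qquad\sk(H(\varphi,X))=\sk(H(\varphi,X')).
\]
To find good values of $n$ we need a general lemma.

\begin{lemma}\label{lem:exclude}
Let $R(\varphi,q)$, for $\varphi\in(\{0,1\}^\ell)^h$ and $q\in\{0,1\}^h$, be a relation accepted by a nondeterministic circuit of size $s$. Suppose that for every $\varphi$ some $q$ satisfies $R(\varphi,q)$, but $R(\varphi,\chi(\varphi))$ never holds. Then the unsatisfiable instances of length $\ell$ are recognized by a nondeterministic circuit of size polynomial in $s$, $\ell$, and $2^h$.
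\end{lemma}

\begin{proof}
We may assume that there are both satisfiable and unsatisfiable instances of length $\ell$. A \emph{test} is a Boolean function of one instance obtained from $R$ by fixing $q$ and all but one of the $\varphi_\nu$. Put $\alpha=2^{-h}/h$.

Let $D_0$ and $D_1$ be any distributions on unsatisfiable and on satisfiable instances, respectively. Draw all $\varphi_\nu$ independently from $D_0$. Some fixed $q$ satisfies $R(\varphi,q)$ with probability at least $2^{-h}$. Now switch the positions with $q[\nu]=1$ to $D_1$, one at a time. At the end $\chi(\varphi)=q$, so the probability is $0$. One switch therefore lowers it by at least $\alpha$. Fixing the other positions suitably gives a test $\tau$ with $\mathbb E_{D_0}\tau-\mathbb E_{D_1}\tau\ge\alpha$.

Consider the finite game in which one player picks a test $\tau$, the other picks an unsatisfiable $\psi_0$ and a satisfiable $\psi_1$, and the payoff is $\tau(\psi_0)-\tau(\psi_1)$. By the minimax theorem, one distribution on tests achieves expected payoff at least $\alpha$ for all $\psi_0,\psi_1$. By Hoeffding's inequality and a union bound, some multiset of $\OO(\ell/\alpha^2)$ tests approximates all $2^\ell$ acceptance probabilities within $\alpha/3$. Every unsatisfiable instance then passes more of these tests than every satisfiable one. The circuit guesses witnesses for the tests and compares the number of verified tests with a fixed threshold.
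\end{proof}

\begin{lemma}\label{lem:good}
Unless \collapse, infinitely many $n$ are good.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:sketch}, the sketch of $H(\varphi,X)$ has $\OO(n^{(a+\gamma)(\eta-\eps)}\log^2n)$ bits. Since $a\ge1$ and $\eta\le d$,
\[
(a+\gamma)(\eta-\eps)<a\eta+d\gamma-\eps=a\eta-2d\gamma .
\]
So the sketch has $o(|Q|)$ bits. Hence for every $\varphi$, two distinct subsets of $Q$ give the same sketch.

Let $R(\varphi,q)$ hold if there are $X,X'\subseteq Q$ with $q\in X\setminus X'$ and $\sk(H(\varphi,X))=\sk(H(\varphi,X'))$. With $V_n$ hard-wired, this relation has a nondeterministic circuit of size polynomial in $n$. We have just seen that every $\varphi$ is related to some $q$. If $n$ is not good, then $R(\varphi,\chi(\varphi))$ never holds. Lemma~\ref{lem:exclude} then gives nondeterministic circuits of size $n^{\OO(1)}=\ell^{\OO(1)}$ for unsatisfiability at length $\ell$. Every large $\ell$ equals $\lfloor n^{\gamma/2}\rfloor$ for some $n$. So if only finitely many $n$ are good, then $\mathrm{coNP}\subseteq\mathrm{NP/poly}$, which is equivalent to \collapse.
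\end{proof}

\subsubsection{Compressing with the Solution-Lifting Algorithm}

\ThmMaxLB*

\begin{proof}
Let $n$ be large and good, as witnessed by $\varphi,X,X'$. Since lifted sets are nonempty and disjoint, Lemma~\ref{lem:count}(ii) shows that $H(\varphi,X')$ has at most $2^{2n-m+o(m)}$ maximal $d$-cuts. The same bound holds for $H=H(\varphi,X)$, because the two graphs have the same sketch.

Apply Lemma~\ref{lem:count}(iii) to $G=G(\varphi,X)$. A maximal $d$-cut of $H$ \emph{covers} a string $x$ if its lifted set contains some $F_{x,x'}$ or $F_{x',x}$. Only strings outside $L_n$ are covered. Let $U\subseteq\{0,1\}^n\setminus L_n$ satisfy $|U|\ge2^{n-m/4}$. The cuts $F_{x^1,x^2}$ with $x^1,x^2\in U$ are all maximal, and there are at least $2^{2n-m/2}$ of them. So one lifted set contains at least $2^{m/2-o(m)}$ of them. The corresponding solution of $H$ covers at least $2^{m/4-o(m)}$ elements of $U$.

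Apply this repeatedly to the set of uncovered strings outside $L_n$. We obtain at most $2^{n-m/4+o(m)}$ solutions of $H$ that leave fewer than $2^{n-m/4}$ such strings uncovered. The advice consists of these solutions, the uncovered strings, the graphs $G$ and $H$, and the fixed string from Lemma~\ref{lem:count}(iii). As $m/4\ge2n^\gamma$, its length is at most $2^{n-m/4+o(m)}\le2^{n-n^\gamma}$.

Given the advice, run the lifting algorithm on each listed solution and compare every output with all cuts $F_{x^1,x^2}$. This finds the covered strings. Together with the listed uncovered strings, they form the complement of $L_n$. By Lemma~\ref{lem:count}(i) and the polynomial delay, the running time is $2^{\OO(n)}$. By Lemma~\ref{lem:good}, this algorithm prints $L_n$ for infinitely many $n$, contradicting $\IH(a)$.
\end{proof}

\section{Parameterization by the Clique Partition Number}

Split every clique of the given partition that has at most $2d$ vertices into singletons. We obtain $r\le2d\cdot\pc$ monochromatic cliques, which we call \emph{parts}. A coloring that is constant on the parts is a vector $y\in\mathbb F_2^r$. Write $y(v)$ for the variable of the part containing $v$. A \emph{star} is a vertex $v$ together with $d+1$ of its neighbors $u_0,\dots,u_d$, and its polynomial is
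\[
\prod_{i=0}^d\bigl(y(v)+y(u_i)\bigr).
\]
This polynomial is nonzero at $y$ exactly if all $d+1$ edges $vu_i$ are cut. So $y$ is valid exactly if all star polynomials vanish at $y$.

\ThmPC*

\begin{proof}
There are at most $|V(G)|^{d+2}$ stars, and their polynomials span a space of dimension at most $r^{d+1}$. Use Gaussian elimination to choose stars whose polynomials form a basis, and mark their vertices. Also mark $\min\{2d+1,|A|\}$ vertices of every part $A$, and the ends of one edge between any two adjacent parts. The kernel $H$ is the subgraph induced by the marked vertices, with the inherited clique partition. It has at most $(d+2)r^{d+1}+(2d+1)r+r^2=\OO(\pc^{d+1})$ vertices.

The parts remain nonempty and monochromatic in $H$. If $y$ is valid for $G$, it is valid for $H$. If $y$ is valid for $H$, then the basis polynomials vanish at $y$. So all star polynomials vanish, and $y$ is valid for $G$.

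The same pairs of parts are adjacent in $G$ and in $H$. Hence $G$ is connected exactly if $H$ is. In either graph, $\delta(y)\subseteq\delta(y')$ holds exactly if every adjacent pair of parts separated by $y$ is separated by $y'$. Thus $\delta_H(y)\mapsto\delta_G(y)$ is a well-defined bijection between the $d$-cuts, and it preserves inclusion in both directions. To compute it, recover a suitable $y$ from the cut by propagating colors through each component of $H$. This gives bijective kernels for all three problems.

For the lower bound, take an instance of \textsc{$(d+1)$-Hitting Set}, and build $\Gamma(\Phi)$ for the counting circuit $\Phi$ from Proposition~\ref{prop:fvs}. For each hyperedge $e$, join a fresh vertex of $W$ to one fresh vertex of each input node $y_i$ with $i\in e$. In state $y$, this vertex of $W$ has at most $d$ cut edges exactly if $y$ hits $e$. So the connected graph obtained has a $d$-cut exactly for yes-instances. Its $\OO(n\log n)$ nodes form a clique partition. This partition is minimum, since base vertices of different nodes are nonadjacent. By Lemma~\ref{lem:sketch}, a PD kernel with $\OO(\pc^{d+1-\eps})$ vertices would give a compression to $\OO(n^{d+1-\eps'})$ bits for some $\eps'>0$. This contradicts Proposition~\ref{prop:hs}.
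\end{proof}

\section{Conclusions and Future Research}

Assuming \nocollapse, the optimal exponent for the clique partition number is $d+1$. For the vertex cover number it is $2$ for all cuts, for minimal cuts, and for maximal cuts when $d\le2$ or when PD kernels are allowed.

The remaining case is that of polynomial-delay enumeration kernels for maximal cuts with $d\ge3$. The standard assumption alone places the exponent between $2$ and $d$. If $\IH(a)$ also holds for some $a$, the exponent exceeds $d-1$, and under $\IH(1)$ it equals $d$. The main open question is whether this hypothesis can be removed. The difficulty is that a lifting algorithm may list many easy solutions while it works on a hard one, so a lower bound has to cope with algorithms that have a great deal of time. It would also be interesting to apply the counting argument behind Theorem~\ref{thm:maxlb} to other problems, with the aim of excluding polynomial-delay enumeration kernels of every polynomial size for a problem that has a polynomial decision kernel.

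\begin{thebibliography}{99}

\bibitem{ABG} A.~Amir, R.~Beigel, and W.~Gasarch. Some connections between bounded query classes and non-uniform complexity. \emph{Inf. Comput.}, 186(1), 2003.

\bibitem{BDKY} I.~Benjamini, H.~Duminil-Copin, G.~Kozma, and A.~Yadin. Disorder, entropy and harmonic functions. \emph{Ann. Probab.}, 43(5), 2015.

\bibitem{BKP} N.~Bitansky, Y.~T. Kalai, and O.~Paneth. Multi-collision resistance: a paradigm for keyless hash functions. In \emph{STOC}, 2018.

\bibitem{BJK} H.~L. Bodlaender, B.~M.~P. Jansen, and S.~Kratsch. Kernelization lower bounds by cross-composition. \emph{SIAM J. Discrete Math.}, 28(1):277--305, 2014.

\bibitem{BGSS} M.~Bougeret, G.~C.~M. Gomes, V.~F. dos Santos, and I.~Sau. Enumeration kernels for Vertex Cover and Feedback Vertex Set. In \emph{IPEC}, LIPIcs 358, Article 23, 2025.

\bibitem{BGS} M.~Bougeret, G.~C.~M. Gomes, and I.~Sau. A more versatile model for enumerative kernelization: a case study for Vertex Cover. In \emph{ESA}, LIPIcs 388, Article 76, 2026. arXiv:2604.23419.

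\bibitem{Creignou} N.~Creignou, A.~Meier, J.-S. M\"uller, J.~Schmidt, and H.~Vollmer. Paradigms for parameterized enumeration. \emph{Theory Comput. Syst.}, 60(4):737--758, 2017.

\bibitem{DellMarx} H.~Dell and D.~Marx. Kernelization of packing problems. In \emph{SODA}, 2012.

\bibitem{DvM} H.~Dell and D.~van Melkebeek. Satisfiability allows no nontrivial sparsification unless the polynomial-time hierarchy collapses. \emph{J. ACM}, 61(4), 2014.

\bibitem{Drucker} A.~Drucker. New limits to classical and quantum instance compression. \emph{SIAM J. Comput.}, 44(5), 2015.

\bibitem{Golovach} P.~A. Golovach, C.~Komusiewicz, D.~Kratsch, and V.~B. Le. Refined notions of parameterized enumeration kernels with applications to matching cut enumeration. \emph{J. Comput. Syst. Sci.}, 123:76--102, 2022.

\bibitem{Multicut} G.~C.~M. Gomes, E.~Juliano, G.~Martins, and V.~F. dos Santos. Matching (multi)cut: algorithms, complexity, and enumeration. In \emph{IPEC}, 2024. arXiv:2407.02898.

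\bibitem{GomesSau} G.~C.~M. Gomes and I.~Sau. Finding cuts of bounded degree: complexity, FPT and exact algorithms, and kernelization. \emph{Algorithmica}, 83(6):1677--1706, 2021.

\bibitem{JP} B.~M.~P. Jansen and A.~Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. \emph{ACM Trans. Comput. Theory}, 11(4), 2019.

\bibitem{KKL} C.~Komusiewicz, D.~Kratsch, and V.~B. Le. Matching cut: kernelization, single-exponential time FPT, and exact exponential algorithms. \emph{Discrete Appl. Math.}, 283:44--58, 2020.

\bibitem{KM} C.~Komusiewicz and D.~Majumdar. Enumeration kernels of polynomial size for cuts of bounded degree. arXiv:2308.01286.

\bibitem{Ogihara} M.~Ogihara. Polynomial-time membership comparable sets. \emph{SIAM J. Comput.}, 24(5), 1995.

\end{thebibliography}
\end{document}
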